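\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\WC}{\mathcal WC^*}
\newcommand{\Schc}{\mathbf{Sch}_c(\RR)}
\newcommand{\V}{\mathbf V(\RR)}
\newcommand{\Ho}{Ho\,}
\newcommand{\sg}{\mathbf s}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\title{Real weight complexes and their products\\ without hyperresolutions}
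\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give direct proofs of the two theorems of Limoges and Priziac on real weight filtrations. The cohomological weight complex of a variety $X$ is written down as a Godement resolution, whose terms are spaces of functions on the points of $X$ with values in finitely generated fields. Additivity and acyclicity can then be read off pointwise, and one induction on dimension identifies the complex on nonsingular projective varieties. The same description gives its uniqueness.

We then prove, by cutting varieties into pieces, that the cross product of semialgebraic chains is a filtered quasi-isomorphism. Neither proof uses cubical hyperresolutions or an extension criterion.
\end{abstract}

\section{Introduction}

The weight filtration of a complex algebraic variety was first obtained by Deligne from Hodge theory (\cite{Del}). Gillet and Soul\'e (\cite{GS}) and Guill\'en and Navarro Aznar (\cite{GNA}) gave geometric constructions of it, and Totaro pointed out in \cite{Tot} that the second one applies to the $\ZZ_2$-cohomology of the real points of a real variety. In \cite{MP}, McCrory and Parusi\'nski carried this out for Borel--Moore homology, and realized the result by a geometric filtration of semialgebraic chains.

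The paper \cite{LP} of Limoges and Priziac rests on two theorems. The first (\cite{LP}, Theorem 3.4) is the existence and uniqueness of the cohomological weight complex. The second (\cite{LP}, Theorem 5.13) says that the cross product is a quasi-isomorphism for the geometric filtrations. Both are deduced from the extension criterion of \cite{GNA}, which is built on the theory of cubical hyperresolutions (\cite{GNAPP}). Other routes have appeared since. Kuijper proved an $\infty$-categorical counterpart of the criterion by means of cd-structures and hypersheaves (\cite{Kui}); as she notes, it does not imply the original statement. Ruimy obtained the real weight spectral sequence from Voevodsky's motives, using Bondarko's weight structure and the Milnor conjecture (\cite{Rui}).

\medskip
Here we prove both theorems without these theories. In section \ref{weight}, we construct the weight complex (theorem \ref{extension}). The starting point is the identity
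$$X(K)=Y(K)\sqcup (X\setminus Y)(K),$$
for a closed subvariety $Y\subset X$ and a field $K$. Because of it, a complex made of functions on the sets $X(K)$ is automatically additive and acyclic. It remains to resolve cochains by such functions on nonsingular projective varieties, which is done in lemma \ref{resolution}. This gives a single formula (\ref{formula}) for all varieties, so there is no choice whose effect has to be controlled. The inputs are the theorems of Hironaka and Nagata and Poincar\'e duality. The argument is linear, and does not recover the criterion of \cite{GNA} for general descent categories.

In section \ref{products}, we prove the product theorem (theorem \ref{product}) from the properties of the geometric filtration of a single variety, established in \cite{MP} and also used in \cite{LP}. Limoges and Priziac ask in their Remark 5.15 whether hyperresolutions can be avoided at this point. They can: the five lemma is enough.

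\medskip
Several ideas are borrowed. The resolution is Godement's (\cite{God}), with different stalks. Testing on field-valued points is the idea behind the envelopes used in \cite{GS}; see also \cite{HK}. The closest work is \cite{Kui}, from which we take the category of partial maps. The induction in lemma \ref{resolution} is an elementary form of the Brown--Gersten argument found there and in \cite{Voe}. Lemma \ref{cut} is the usual proof that nonsingular projective varieties generate the Grothendieck group of varieties. Other debts are indicated where they occur.

\section{Framework}

This section fixes the notation and states the classical results that we use. All vector spaces and all coefficients are over $\ZZ_2$.

\subsection{Filtered cochain complexes}

Let $\Cf$ be the category of bounded cochain complexes with a bounded decreasing filtration $F^\bullet$. A \emph{filtered quasi-isomorphism} is a morphism which is a quasi-isomorphism on each $F^p$. In $\Cf$ this amounts to a quasi-isomorphism on the associated graded complex $\gr$, that is, to an isomorphism on $E_1$. The prefix $Ho$ denotes localization at these morphisms, taken objectwise in the case of diagrams.

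The \emph{canonical filtration} is $F^p_{can}L=\tau_{\le -p}L$, where $\tau_{\le d}L$ is the subcomplex $\cdots\to L^{d-1}\to\ker\delta^d\to0$. The \emph{simple complex} $\sg$ of a morphism or of a commutative square is its total complex, filtered termwise, with the initial vertex unshifted.

A square which commutes only in $\Ho\Cf$ has no simple complex. For this reason the functors of \cite{LP} and \cite{MP} are $\Phi$-rectified (\cite{GNA}, 1.6), a notion we use in the following form.

\begin{definition}
An \emph{index category} is a finite category $I$ admitting a \emph{height} $h:\mathrm{Ob}\,I\to\ZZ$ which increases strictly along non-identity arrows. A \emph{rectified} contravariant functor $G:\mathcal S\to\Ho\Cf$ consists of contravariant functors $G:\mathcal S^I\to \Ho(\Cf^{I^{op}})$, one for each index category, with coherent natural isomorphisms $G(X\rho)\cong G(X)\rho$ for all functors $\rho:J\to I$. A morphism of rectified functors is a family of natural transformations compatible with these isomorphisms.
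\end{definition}

Any functor with values in $\Cf$ itself is rectified in an evident way.

\subsection{Real algebraic varieties}

A \emph{variety} is a reduced separated scheme of finite type over $\RR$, and \emph{compact} means proper. Varieties and proper morphisms form the category $\Schc$, which we treat as small. The nonsingular projective varieties, possibly empty or disconnected, form the full subcategory $\V$.

An \emph{acyclic square} $(X,Y,\wt X,\wt Y)$ is given by a closed subvariety $Y\subset X$ and a proper morphism $\pi:\wt X\to X$ which is an isomorphism over $X\setminus Y$, with $\wt Y=\pi^{-1}(Y)$. We call it a \emph{blow-up square} if $X,Y\in\V$, $Y$ is nowhere dense and $\pi$ is the blow-up of $Y$. We use the theorems of Nagata and Hironaka (\cite{Nag}, \cite{Hir}), combined with Chow's lemma, as follows.

\begin{itemize}
\item[(R1)] Every variety is a dense open subset of a compact one. Every compact $X$ belongs to an acyclic square with $\wt X\in\V$ and with $Y$, $\wt Y$ nowhere dense.
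\item[(R2)] A rational map from a connected $M\in\V$ to a compact variety becomes a morphism after finitely many blow-ups with nonsingular nowhere dense centres.
\end{itemize}

\begin{lem}\label{cut}
Consider a property of isomorphism classes of varieties which holds on $\V$. Suppose that, for each closed $Y\subset X$, if it holds for two of $X$, $Y$, $X\setminus Y$, then it holds for the third. Then it holds for all varieties.
\end{lem}

\begin{proof}
By (R1), a nonempty $X$ shares a dense open subset $U$ with some $M\in\V$. By induction on dimension, the property holds for $M\setminus U$ and $X\setminus U$. Hence it holds for $U$, and then for $X$.
\end{proof}

\subsection{Semialgebraic chains and cochains}\label{chains}

Let $C_*(X)$ be the complex of semialgebraic chains of $X(\RR)$ with closed supports (\cite{MP}, Appendix). A $k$-chain can be viewed as a semialgebraically constructible function $X(\RR)\to\ZZ_2$ with support of dimension $\le k$, modulo functions with support of dimension $<k$. Chains can be pushed forward by proper morphisms and restricted to open subvarieties, and these operations commute. For $Y\subset X$ closed, the sequence
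\begin{equation}\label{chainadd}
0\to C_*(Y)\to C_*(X)\to C_*(X\setminus Y)\to0
\end{equation}
is exact. The homology $H_*(X)$ is the Borel--Moore homology of $X(\RR)$. For compact $X$, it is also computed by the subcomplex of simplicial chains of any semialgebraic triangulation. The dual complex $C^*(X)$ computes the cohomology with compact supports $H^*(X)$.

\begin{lem}[\cite{MPVB}, proof of Proposition 2.1]\label{blowup}
For $A=H^q$ and every blow-up square, the sequence
\begin{equation}\label{B}
0\to A(X)\to A(\wt X)\oplus A(Y)\to A(\wt Y)\to0
\end{equation}
is exact.
\end{lem}

\begin{proof}
By (\ref{chainadd}), these maps belong to a long exact sequence, so we only need $\pi^*$ to be injective. We may assume $X$ connected. Since $\pi_*[\wt X]=[X]$, we have $\pi_*(\pi^*a\frown[\wt X])=a\frown[X]$, which determines $a$ by Poincar\'e duality.
\end{proof}

\section{Cohomological weight complex}\label{weight}

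We prove the following theorem. The resolution is set up in paragraph \ref{germs}. Existence is deduced in paragraph \ref{existence} and uniqueness in paragraph \ref{uniqueness}.

\begin{thm}[\cite{LP}, Theorem 3.4]\label{extension}
The functor $F_{can}C^*$ on $\V$ has an extension to a rectified contravariant functor $\WC:\Schc\to\Ho\Cf$ with the following properties.
\begin{itemize}
\item[(Ac)] The image of every acyclic square has an acyclic simple filtered complex.
\item[(Ad)] For $Y\subset X$ closed, there is a natural isomorphism
$$\WC(X\setminus Y)\cong\sg\big(\WC(X)\to\WC(Y)\big).$$
\end{itemize}
Any two such extensions are related by a unique isomorphism.
\end{thm}

\begin{rem}
An extension $G$ comes with two isomorphisms of rectified functors. The first is $G|_{\V}\cong F_{can}C^*$. The second is the one in (Ad), a morphism of pairs $(X,Y)\to(X',Y')$ being a proper $f$ with $f^{-1}(Y')=Y$. After composing with an automorphism of $G$, we may and do assume that the second is the evident one when $Y=\emptyset$. The isomorphism in the last sentence of the theorem is required to respect the first, and to respect the second on compact pairs.
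\end{rem}

\subsection{Germs at field-valued points}\label{germs}

A \emph{partial map} $X\dashrightarrow X'$ is a proper morphism to $X'$ from an open subvariety of $X$, possibly empty. Partial maps compose. By a \emph{presheaf} we mean a contravariant functor from varieties and partial maps to vector spaces which turns finite disjoint unions into products; in particular it vanishes on $\emptyset$. Kernels, cokernels and exactness are understood objectwise. By paragraph \ref{chains}, $C^q$, $F^p_{can}C^q$ and $H^q$ are presheaves.

Let $K$ run through the finitely generated field extensions of $\RR$, one from each isomorphism class. A \emph{model} of $K$ is a connected $M\in\V$ with a point $\eta\in M(K)$ identifying $K$ with the function field of $M$. There is at most one morphism preserving $\eta$ between two models, and by (R1) and (R2) the models form a directed system. The \emph{stalk} of a presheaf $A$ at $K$ is the direct limit over models
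$$A_K:=\varinjlim_M A(M).$$

Let $x\in X(K)$. For some model $M$ there is a partial map $\tilde x:M\dashrightarrow X$ sending $\eta$ to $x$: by (R2), extend $x$ to a morphism from a model to a compactification of $X$, and restrict it to the preimage of $X$. For given $M$ the map $\tilde x$ is unique. Indeed its graph is closed in $M\times X$ by properness, so it is the closure of $(\eta,x)$. Hence each $s\in A(X)$ has a well-defined \emph{germ} $s_x\in A_K$, the class of $\tilde x^*s$.

\begin{definition}
For a presheaf $A$, let $SA$ be the presheaf
$$SA(X):=\prod_K\Map\big(X(K),A_K\big),$$
where $\Map$ denotes all maps of sets. A partial map $f$ acts by composition on its domain and extension by zero elsewhere. The \emph{germ map} $A\to SA$ sends $s$ to $(x\mapsto s_x)$, and its cokernel is denoted by $QA$.
\end{definition}

The germ map is natural. If $x$ is in the domain of $f$, then $f\tilde x$ sends $\eta$ to $f(x)$, so $(f^*s)_x=s_{f(x)}$. Otherwise the domain of $f\tilde x$ misses $\eta$ and is therefore empty, so $(f^*s)_x=0$. The composites $SQ^nA\to Q^{n+1}A\to SQ^{n+1}A$ now give a complex of presheaves
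\begin{equation}\label{godement}
0\to A\to SA\to SQA\to SQ^2A\to\cdots.
\end{equation}

\begin{lem}\label{exact}
The functors $SQ^n$ are exact.
\end{lem}

\begin{proof}
Take a short sequence of presheaves which is exact on all stalks. By definition, $S$ turns it into an exact sequence. Evaluation at $\eta$ is a natural retraction of $A_K\to(SA)_K$, so $(QA)_K$ is a natural direct summand of $(SA)_K$. Hence $Q$ turns our sequence into one which is again exact on all stalks, and we can iterate.
\end{proof}

\begin{lem}\label{resolution}
Let $A$ be a presheaf for which (\ref{B}) is exact on all blow-up squares. Then (\ref{godement}) is exact on every $M\in\V$.
\end{lem}

\begin{proof}
We first show, by induction on $\dim M$, that an element $s\in A(M)$ with zero germs is zero. We may assume $M$ connected. The germ of $s$ at the generic point is zero, so $s$ vanishes on some model above $M$. By (R2), it vanishes at the top of a tower of blow-ups
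$$M_r\to\cdots\to M_0=M$$
with nonsingular nowhere dense centres $Z_k\subset M_k$. Its pullback to each $Z_k$ has zero germs, so it vanishes by induction. As $A(M_k)\to A(M_{k+1})\oplus A(Z_k)$ is injective, $s$ vanishes successively on $M_{r-1},\dots,M_0$.

Thus $0\to A\to SA\to QA\to0$ is exact on $\V$. The sequences (\ref{B}) are exact for $SA$, because $\wt X(K)\setminus\wt Y(K)\to X(K)\setminus Y(K)$ is a bijection. By the nine lemma they are exact for $QA$. So the argument applies again to $QA$, to $Q^2A$, and so on.
\end{proof}

\subsection{Construction of the weight complex}\label{existence}

\begin{proof}[Proof of theorem \ref{extension}, existence]
For any variety $X$, set
\begin{equation}\label{formula}
W(X):=\Tot\big(SQ^\bullet C^*(X)\big),\qquad F^pW(X):=\Tot\big(SQ^\bullet F^p_{can}C^*(X)\big).
\end{equation}
By lemma \ref{exact}, this is a filtered complex. It lies in degrees $\ge0$ and its filtration is finite in each degree. The germ map is a natural filtered morphism $\varepsilon:F_{can}C^*\to W$.

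\emph{Additivity and acyclicity.} Since $X(K)=Y(K)\sqcup(X\setminus Y)(K)$, the sequences
\begin{equation}\label{Wadd}
0\to F^pW(X\setminus Y)\to F^pW(X)\to F^pW(Y)\to0
\end{equation}
are exact. This gives (Ad). For an acyclic square, $\pi^*$ maps (\ref{Wadd}) to the corresponding sequence for $(\wt X,\wt Y)$ and is an isomorphism on the first terms. This gives (Ac).

\emph{Extension.} Let $M\in\V$. In the augmented double complex
$$F^p_{can}C^*(M)\to SQ^\bullet F^p_{can}C^*(M),$$
take cohomology in the direction of $C^*$. By lemma \ref{exact}, the $q$-th row of the result is the complex (\ref{godement}) for $A=H^q$ if $q\le-p$, and is zero otherwise. These rows are exact by lemmas \ref{blowup} and \ref{resolution}. So $\varepsilon$ is a filtered quasi-isomorphism on $\V$.

\emph{Boundedness.} By lemma \ref{cut} and the last two steps, for each $X$ there is an integer $d$ such that $H^k(F^pW(X))=0$ for all $k>d$ and all $p$. Let $\WC(X):=\tau_{\le d}W(X)$, with the induced filtration. It belongs to $\Cf$, and its inclusion in $W(X)$ is a filtered quasi-isomorphism. On a finite diagram we use one $d$ for all vertices. The inclusions identify the results for different $d$, so $\WC$ is a rectified functor.
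\end{proof}

\begin{cor}
The cohomology of $\WC(X)$ is $H^*(X)$.
\end{cor}

\begin{proof}
The morphism $\varepsilon$ maps the dual of (\ref{chainadd}) to the corresponding exact sequence for $W$. By the five lemma and lemma \ref{cut}, it is a quasi-isomorphism of the underlying complexes for every $X$.
\end{proof}

\subsection{Uniqueness of the weight complex}\label{uniqueness}

A rectified functor can be evaluated only on finite diagrams. We therefore show that a morphism into $\WC(X)$ can be assembled from finite diagrams in $\V$.

Let $X$ be a diagram of compact varieties on an index category $I$. A \emph{test} of $X$ consists of an index category $J$, functors $\rho:J\to I$ and $M:J\to\V$, and a morphism $a:M\to X\rho$. A test can be pulled back along any functor $J'\to J$ between index categories.

\begin{lem}\label{tests}
Let $L\in\Cf^{I^{op}}$. Suppose that a morphism $L\rho\to\WC(M)$ in $\Ho(\Cf^{J^{op}})$ is given for each test of $X$, compatibly with pullback. Then these morphisms are induced by a unique $L\to\WC(X)$ in $\Ho(\Cf^{I^{op}})$.
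\end{lem}

\begin{proof}
We recall how such morphisms are computed. For contravariant diagrams $L',N$ of filtered complexes on a category $J$, let
$$R_J(L',N):=\Tot\Big(n\mapsto\prod_{j_0\to\cdots\to j_n}\Hom(L'_{j_n},N_{j_0})\Big).$$
The product is over strings of non-identity arrows, and $\Hom$ is the complex of filtration-preserving maps. In all our uses $L'$ is uniformly bounded and $N$ uniformly bounded below. Finite filtrations of vector spaces split, so $R_J(L',-)$ turns filtered quasi-isomorphisms into quasi-isomorphisms. For an index category, $R_J(L',N)$ is the complex of maps to $N$ from the finite bar resolution of $L'$. Hence $H^0R_J(L',N)$ is the set of morphisms $L'\to N$ in the localized category, and we may compute with $W$ in place of $\WC$.

Next we gather all tests into one category $\Ec$, using a device of Segal (\cite{Seg}). Its objects are the quadruples $(M,n,i,a)$ with $M\in\V$, $n\in\ZZ$, $i\in I$ and $a:M\to X_i$. An arrow to $(M',n',i',a')$ is a pair $(f:M\to M',\ i\to i')$ commuting with $a$ and $a'$, such that either $n<n'$, or $n=n'$ and $f$ is an identity. Denote the projections by $\rho:\Ec\to I$ and $M:\Ec\to\V$. The function $n+h(i)$ increases strictly along non-identity arrows. So $\Ec$ is the directed union of its finite subcategories, and each of these is a test. Every test is pulled back from one of them, by $j\mapsto(M_j,h(j),\rho(j),a_j)$. It thus suffices to show that both maps
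$$H^0R_I(L,WX)\lra H^0R_{\Ec}(L\rho,WM)\lra\varprojlim_{J\subset\Ec\text{ finite}}H^0R_J(L\rho,WM)$$
are bijective.

For the second map, use $\varepsilon$ to replace $WM$ by $F_{can}C^*(M)$. Each $F^p_{can}C^q(M)$ is closed in the compact group $\Hom(C_q(M),\ZZ_2)$. So $R_\Ec=\varprojlim R_J$ is a directed inverse limit of complexes of compact groups, and cohomology commutes with such limits.

For the first map, we show that $R_I\to R_\Ec$ is a quasi-isomorphism. Only finitely many terms of $L$ and $W$ contribute to each total degree, so we may replace each of them by a single term. A term of $W$ is a product of presheaves $\Map(-(K),E)$ with $E$ a filtered vector space, and we may treat one factor. Let $I_K$ be the category of pairs $(i,x)$ with $x\in X_i(K)$, and let $\Ec_K$ be the category of objects of $\Ec$ equipped with a point of $M(K)$. Then $R_I$ and $R_\Ec$ are the cochain complexes of the categories $I_K$ and $\Ec_K$ with coefficients in the covariant functor $D(i)=\Hom(L_i,E)$. Our map is the pullback along the induced functor $\rho_K:\Ec_K\to I_K$.

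The comma category $\rho_K/(i,x)$ retracts, by composition with the arrow to $i$, onto the category of factorizations
$$\Spec K\to M\to X_i$$
of $x$, labelled by an integer $n$. A natural transformation joins the identity to this retraction. The category of factorizations is cofiltered. Indeed, by (R2), a fine enough model of $K$ with a small enough label is an object mapping to any finitely many given objects, and two arrows from a model to the same object are equal because they agree at $\eta$. So every $\rho_K/(i,x)$ has a contractible nerve.

We conclude by the usual cofinality argument (\cite{BK}, XI.9). As $(i,x)$ varies, the chain complexes of the nerves of $\rho_K/(i,x)$ and of $I_K/(i,x)$ are two projective resolutions of the constant functor $\ZZ_2$ on $I_K$. The natural map between them is therefore a homotopy equivalence, and $\Hom(-,D)$ turns it into $R_I\to R_\Ec$.
\end{proof}

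\begin{proof}[Proof of theorem \ref{extension}, uniqueness]
Let $G$ be another extension, and let $X$ be a diagram of compact varieties. Each test gives a morphism
$$G(X)\rho\xrightarrow{\ a^*\ }G(M)\cong\WC(M).$$
By lemma \ref{tests}, these come from a unique $\theta_X:G(X)\to\WC(X)$. A test of $X$ gives a test of $X'$ for any $X\to X'$, and a test of a reindexing of $X$ gives a test of $X$. By the uniqueness in the lemma, $\theta$ is thus a morphism of rectified functors on compact varieties. The identity test shows that it extends the given isomorphism on $\V$, and by construction it is the only morphism that does. It is invertible by induction on dimension: apply (Ac) and the five lemma to the square given by (R1).

We pass to arbitrary varieties through compact pairs, as is done in \cite{GNA}. Every $I$-diagram $U$ in $\Schc$ has the form $X\setminus Y$ for a diagram of compact pairs $(X,Y)$. To see this, choose compactifications $U_j\subset P_j$ and let $X_i$ be the closure of $U_i$ in $\prod_{i\to j}P_j$, the product over all arrows leaving $i$. For $i\to i'$, the preimage of $U_{i'}$ in $X_i$ is $U_i$, because $U_i$ is dense in it and proper over $U_{i'}$. Now (Ad) forces the definition of an isomorphism
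$$\theta_U:\ G(U)\cong\sg\big(G(X)\to G(Y)\big)\xrightarrow{\ \sg\theta\ }\sg\big(\WC(X)\to\WC(Y)\big)\cong\WC(U),$$
which is natural for morphisms of pairs and commutes with reindexing.

Let $f:X\setminus Y\to X'\setminus Y'$ be any morphism of diagrams in $\Schc$, and let $\Gamma$ be its graph. It is closed in $(X\setminus Y)\times X'$ and, by properness, in $X\times(X'\setminus Y')$. So $(\overline\Gamma,\overline\Gamma\setminus\Gamma)$ is a diagram of compact pairs mapping to both $(X,Y)$ and $(X',Y')$. Hence the isomorphisms just defined commute with $f^*$. Taking $f=\mathrm{id}$ shows that $\theta_U$ does not depend on $(X,Y)$, and so agrees with the earlier $\theta$ when $U$ is compact.
\end{proof}

\section{Weight filtrations and products}\label{products}

We first recall what we need about the geometric filtration. We then check that the cross product is a filtered chain map (lemma \ref{cross}) and prove that it is a filtered quasi-isomorphism (theorem \ref{product}). Section \ref{weight} is used only in the final corollary.

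\subsection{The geometric filtration}

The geometric filtration $0=\Gc_{-k-1}C_k(X)\subset\cdots\subset\Gc_0C_k(X)=C_k(X)$ makes $C_*$ a functor from $\Schc$ to filtered chain complexes. We use three of its properties.

\begin{itemize}
\item[(G1)] (\cite{MP}, section 3.) For $-k\le p\le0$, a $k$-chain lies in $\Gc_p$ if and only if it is represented by $2^{-(k+p)}\varphi \bmod 2$, for a constructible $\varphi:X(\RR)\to2^{k+p}\ZZ$ which agrees with a Nash constructible function outside a set of dimension $<k$. Nash constructible functions are stable under products and pullbacks, and include the characteristic functions of subvarieties.
\item[(G2)] (\cite{MP}, Theorem 2.7.) The sequence (\ref{chainadd}) is exact on each $\Gc_p$, hence on $\gr$.
\item[(G3)] (\cite{MP}, Theorem 2.8.) For $M\in\V$, the inclusion of $\Gc_\bullet$ in the canonical filtration of $C_*(M)$ is a filtered quasi-isomorphism. Explicitly, $H_k(\gr_pC_*(M))=0$ for $p\ne-k$, and taking homology classes gives an isomorphism
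$$H_k(\gr_{-k}C_*(M))=\Gc_{-k}C_k(M)/\partial\,\Gc_{-k}C_{k+1}(M)\xrightarrow{\ \sim\ }H_k(M).$$
\end{itemize}

\subsection{Product of semialgebraic chains}

Viewing chains as functions, set $(c\times c')(x,y):=c(x)c'(y)$, so that $[A]\times[B]=[A\times B]$. This is bilinear, and it is well defined because dimensions of supports add. We obtain
$$u:C_*(X)\otimes C_*(Y)\lra C_*(X\times Y),$$
which commutes with closed inclusions and with restrictions to open subvarieties in each variable. The $s$-th step of the filtration on the source is $\sum_{p+p'=s}\Gc_p\otimes\Gc_{p'}$.

\begin{lem}\label{cross}
The map $u$ is a filtered chain map. For compact $X$ and $Y$, it is a quasi-isomorphism of the underlying complexes.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be compact, and triangulate their sets of real points. The products of simplices form a cell decomposition of $X(\RR)\times Y(\RR)$, with $\partial(\sigma\times\tau)=\partial\sigma\times\tau+\sigma\times\partial\tau$. Every chain is simplicial in some triangulation, so $u$ is a chain map. It maps the tensor product of the two simplicial chain complexes isomorphically onto the cellular chain complex, so it is a quasi-isomorphism. For general $X$ and $Y$, it is a chain map by restriction from compactifications.

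That $u$ is filtered is seen as in \cite{LP}, Proposition 5.6(1). Let $\varphi$ and $\psi$ represent $c\in\Gc_pC_k(X)$ and $c'\in\Gc_{p'}C_l(Y)$ as in (G1). After multiplying by characteristic functions, we may assume that they are supported in subvarieties of dimensions $\le k$ and $\le l$. Then $\varphi(x)\psi(y)$ is divisible by $2^{k+l+p+p'}$, agrees with a Nash constructible function outside a set of dimension $<k+l$, and represents $c\times c'$.
\end{proof}

\begin{thm}[\cite{LP}, Theorem 5.13]\label{product}
For all varieties $X$ and $Y$, the map
$$u:\Gc_\bullet C_*(X)\otimes\Gc_\bullet C_*(Y)\lra\Gc_\bullet C_*(X\times Y)$$
is a filtered quasi-isomorphism.
\end{thm}

\begin{proof}
Finite filtrations of vector spaces split, so $\gr$ commutes with tensor products. We must therefore show that the cone $N(X,Y)$ of
$$\gr u:\gr C_*(X)\otimes\gr C_*(Y)\lra\gr C_*(X\times Y)$$
is acyclic. If $X,Y\in\V$, then $X\times Y\in\V$, and (G3) identifies the map induced by $\gr u$ on homology with $u_*:H_*(X)\otimes H_*(Y)\to H_*(X\times Y)$. This is bijective by lemma \ref{cross}.

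For $Z\subset X$ closed, (G2) gives an exact sequence
$$0\to N(Z,Y)\to N(X,Y)\to N(X\setminus Z,Y)\to0,$$
and similarly in the second variable. By lemma \ref{cut} in the first variable, $N(X,Y)$ is acyclic for all $X$ when $Y\in\V$. By lemma \ref{cut} in the second variable, it is acyclic for all $X$ and $Y$.
\end{proof}

\subsection{Cup and cap products}

The passage from the two theorems to products in cohomology is formal. We recall it from \cite{LP}, sections 4 and 5. Let $\Gc^pC^k(X)$ be the annihilator of $\Gc_{p-1}C_k(X)$.

\begin{cor}
The functor $\Gc^\bullet C^*$ represents $\WC$, and $\WC(X)\otimes\WC(Y)\cong\WC(X\times Y)$ in $\Ho\Cf$. The cup and cap products respect the weight filtrations.
\end{cor}

\begin{proof}
The dual of (G2) gives exact sequences like (\ref{Wadd}), hence (Ad) and (Ac). The identity $F_{can}C^*\to\Gc^\bullet C^*$ is filtered, and on $\V$ it induces on $E_1$ the transpose of the isomorphism in (G3). Theorem \ref{extension} now gives the first assertion.

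By (G2), (G3) and lemma \ref{cut}, the homology of $\gr C_*(X)$ is finite-dimensional. Together with theorem \ref{product}, this shows that both arrows in
$$C^*(X)\otimes C^*(Y)\lra\big(C_*(X)\otimes C_*(Y)\big)^\vee\xleftarrow{\ u^\vee\ }C^*(X\times Y)$$
are filtered quasi-isomorphisms. For $Y=X$, composing with the pullback by the diagonal $\Delta$ gives the cup product. The cap product is obtained by applying $1\otimes u^{-1}\Delta_*$ to $C^*(X)\otimes C_*(X)$ and then evaluating the cochain on the first chain. All the maps involved are filtered, or are inverses of filtered quasi-isomorphisms.
\end{proof}

\end{document}
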